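\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\done}{\hfill$\diamond$}

\title{Error Exponents of Coherent Fading Channels\\ below the Critical Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reliability function $E(R)$ of coherent fading channels below the critical rate, where the classical bounds disagree. For the single-antenna fast Rayleigh-fading channel under a power constraint, we show that Gallager's lower bounds are not tight. At high SNR, $E(R)$ strictly exceeds both the random-coding and the expurgated exponent, optimized over all single-letter and multi-letter inputs, at every rate from $10$ nats up to any fixed fraction of the critical rate. The excess is at least of order $(\ln R)/R$, while the distance to the sphere-packing exponent $E_{sp}$ is at most $6/R$. Thus the reliability function lies asymptotically at the upper end of the classical gap. For an arbitrary fading law and SNR, we show that $E(R)\ge E_{sp}(R+c)+c$ whenever $R+c$ is below the critical rate, where $c$ is an absolute constant per symbol. The codes are built from random ideal lattices in class field towers.
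\end{abstract}

\section{Introduction}

The reliability function $E(R)$ of a channel is the best exponential rate at which the probability of decoding error can decay with the codeword length. Above the critical rate $R_{crit}$, the random-coding and sphere-packing exponents agree and determine it \cite{gal,sgb}. Below $R_{crit}$, it is known in full only in special cases, such as the additive white Gaussian noise (AWGN) channel with infinite bandwidth. This gap limits any study of the tradeoff between rate, power and reliability. For example, Wu and Srikant \cite{ws} find the largest rate compatible with a given error exponent on wideband AWGN and coherent Rayleigh-fading channels, but must restrict the exponent so that this rate stays above $R_{crit}$.

Below $R_{crit}$, the usual candidate for $E(R)$ is the larger of Gallager's random-coding and expurgated exponents. Shannon, Gallager and Berlekamp \cite{sgb} conjectured that the multi-letter expurgated bound is tight for discrete channels. The lower bound has since been proved tight on part of this range for binary symmetric and AWGN channels \cite{bm,bur}. The conjecture fails for $q$-ary symmetric channels with large $q$, as shown by Katsman, Tsfasman and Vl\u{a}du\c{t} \cite{ktv}, and for typewriter channels, as shown by Dalai and Polyanskiy \cite{dp}. Algebraic codes are also known to exceed the diversity order guaranteed by expurgated Gaussian codes on multiple-antenna channels with short blocks \cite{elia}. None of these results decides the question for the basic single-antenna fading channel.

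We show that the classical lower bounds are not tight for that channel. At high SNR they fail at almost all rates below $R_{crit}$, and all but a vanishing fraction of the gap to the sphere-packing exponent can be closed. We also prove a bound for every coherent block-fading channel: the sphere-packing curve is achievable after a translation, by a constant per symbol, along a line of slope $-1$.

The construction draws on earlier ideas. Number-field lattices are a standard tool for fading channels because nonzero algebraic integers have norm at least one \cite{bvrb}. Vehkalahti and Luzzi \cite{vl} used class field towers to come within a constant of capacity. A constant loss in the exponent would be much larger than the gap studied here. We avoid it by averaging over all ideal lattices of a field, using Hecke's unfolding argument. Gargava and Viazovska \cite{gv} use this average to obtain a mean value formula for ideal lattices, and Vl\u{a}du\c{t} \cite{vla} used the choice of divisor class in a related way for algebraic-geometry codes.

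Section~\ref{s:model} gives the channel model and the classical bounds, and Section~\ref{s:main} states the results. They are proved in Sections~\ref{s:general} and~\ref{s:ray}, with some estimates deferred to the appendices. Section~\ref{s:end} concludes.

\section{Channel model and problem formulation}\label{s:model}

\subsection{Coherent fading channels}

One use of the channel is one coherence block,
\begin{equation}\label{channel}
y=Hx+w,\qquad x,y\in\C^D,
\end{equation}
where $w$ has density $f(w)=\pi^{-D}e^{-\|w\|^2}$. The scalar gain $H$ has an arbitrary law and is known only to the receiver. Gains and noise vectors are independent of each other and i.i.d.\ across blocks. Every codeword of $N$ blocks must have energy at most $NDS$, so $S$ is the SNR per symbol. There is no other input constraint. The {\em fast Rayleigh-fading channel} is the case $D=1$, $H\sim\mathcal{CN}(0,1)$.

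Let $P_e(N,R)$ be the least average error probability of a code with $N$ blocks and at least $e^{NR}$ codewords. Following \cite{gal}, we put
$$
E(R)=\limsup_{N\to\infty}-\frac1N\ln P_e(N,R).
$$
Rates and exponents are in nats per block. The doubly-block model of \cite{ws} is the Rayleigh case with $D=W_cT_c$ and $S=P/(BW_c)$.

\subsection{The classical bounds}

For inputs $x,x'$ and a probability measure $\nu$ on $\C^D$, let
\begin{align*}
Z(x,x')&=\E_H\int\sqrt{f(y-Hx)f(y-Hx')}\,dy=\E_H\, e^{-|H|^2\|x-x'\|^2/4},\\
G_\rho(\nu)&=\E_H\int\Big(\int f(y-Hx)^{\frac1{1+\rho}}\,\nu(dx)\Big)^{1+\rho}dy .
\end{align*}
For codewords, $Z$ denotes the product over blocks. We write $\KL$ for relative entropy.

\begin{define}\label{d:exp}
Let
\begin{align*}
E_o(\rho)&=\sup_{Q,\nu}\big[-\ln G_\rho(\nu)-(1+\rho)\KL(Q\|\nu)\big],\\
E_x(\rho)&=\rho\,\sup_{Q,\nu}\Big[-\ln\iint Z^{1/\rho}\,d\nu\,d\nu-2\KL(Q\|\nu)\Big],
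\end{align*}
where $Q,\nu$ are probability measures and $\E_Q\|X\|^2\le DS$. The random-coding exponent $E_r(R)$ and the sphere-packing exponent $E_{sp}(R)$ are the suprema of $E_o(\rho)-\rho R$ over $0\le\rho\le1$ and over $\rho\ge0$, respectively. The expurgated exponent is $E_{ex}(R)=\sup_{\rho\ge1}[E_x(\rho)-\rho R]$.

A superscript $(m)$ means that the definition is applied to $m$ channel uses jointly and normalized by $m$. The classical lower bound is
$$
E_{cl}(R)=\sup_{m\ge1}\max\{E_r^{(m)}(R),E_{ex}^{(m)}(R)\}.
$$
\done
\end{define}

The optimization over $\nu$ includes Gallager's power-constraint parameter, and $E(R)\le E_{sp}(R)$; see Appendix~\ref{a:rel}. If $E_r$ and $E_{sp}$ agree at one rate, they agree at all larger rates. We let $R_{crit}$ be the infimum of the rates at which they agree. Our goal is to locate $E(R)$ between $E_{cl}(R)$ and $E_{sp}(R)$ for $R<R_{crit}$.

\section{Main results}\label{s:main}

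\subsection{General fading channels}

\begin{theorem}\label{t:general}
Consider the channel (\ref{channel}) with any fading law, any $D$ and any $S>0$. Let $c=11D$. For all $R>0$ and $\rho>1$,
\begin{equation}\label{main}
E(R)\ge E_o(\rho)-\rho R-(\rho-1)c .
\end{equation}
Consequently, for $0<R<R_{crit}-c$,
\begin{equation}\label{shift}
E_r(R)<E_{sp}(R+c)+c\le E(R)\le E_{sp}(R).
\end{equation}
\done
\end{theorem}

{\bf Remarks:} Random coding achieves $E_o(\rho)-\rho R$ for $\rho\le1$. Theorem~\ref{t:general} continues this to $\rho>1$ with a penalty that vanishes at $\rho=1$. In particular, the straight part of the random-coding exponent can be tight on an interval of at most $11$ nats per symbol.

\subsection{Rayleigh fading}

For the fast Rayleigh-fading channel, all three exponents can be compared through one function. Put $L=\ln S$ and, for $t>0$,
$$
A(s)=\int_0^Le^{-sv}dv,\qquad \Phi(t)=\ln\frac4e+\min_{s\ge0}\,[\ln A(s)+st].
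$$
The function $\Phi$ is nondecreasing and lies between $\ln(4t)-t/L$ and $\ln(4t)$.

\begin{theorem}\label{t:ray}
For the fast Rayleigh-fading channel and $5\le R\le L/2-2$,
\begin{align}
E_{sp}(R)&\le L-R-\Phi(R)+3/L,\label{r1}\\
E(R)&\ge L-R-\Phi(R+3.1)-1/L,\label{r2}\\
E_{cl}(R)&\le L-R-\Phi(R+\ln R-1)+3/L.\label{r3}
\end{align}
\done
\end{theorem}

The shift in (\ref{r2}) is constant, while the shift in (\ref{r3}) grows with the rate. This leads to our main conclusion.

\begin{theorem}\label{t:strict}
The fast Rayleigh-fading channel has the following properties.
\begin{itemize}
\item[1.] For every $\epsilon\in(0,\frac12)$ there are $a_\epsilon>0$ and $S_\epsilon$ such that, for $S\ge S_\epsilon$,
$$
E(R)\ge E_{cl}(R)+a_\epsilon\frac{\ln R}{R},\qquad 10\le R\le(\tfrac12-\epsilon)\ln S .
$$
\item[2.] For $5\le R\le\frac12\ln S-2$, we have $0\le E_{sp}(R)-E(R)\le6/R$.
\item[3.] As $S\to\infty$, $R_{crit}/\ln S\to\frac12$. \done
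\end{itemize}
\end{theorem}

\subsection{Implications and discussion}

Fix $r\in(0,\frac12)$ and let $R=r\ln S$. As $S\to\infty$, the last two theorems give
$$
E(R)=\ln S-R-\Phi(R)+O\Big(\frac1{\ln S}\Big),\qquad
\frac{E(R)-E_{cl}(R)}{E_{sp}(R)-E_{cl}(R)}\to1 .
$$
In the formulation of \cite{ws}, the largest rate that meets a given error-exponent constraint can therefore exceed the rate that the classical bounds give for any signaling scheme.

The following picture is not used in the proofs, but may explain the gain. In the codeword pairs that dominate the expurgated bound, the logarithms of the squared symbol distances are spread over about $R$ nats. This spread has entropy about $\ln R$, and a random code loses that much in log product distance. The loss of a number-field lattice is a constant set by the discriminant. Averaging over ideal lattices keeps this advantage without increasing the number of pairs at larger distances.

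The improvement is small in absolute terms and is proved only at high SNR. The codes are not explicit, and the constants have not been optimized. Since $c$ grows with $D$, Theorem~\ref{t:general} gives no improvement in the wideband limit of \cite{ws}.

\section{Proof of Theorem~\ref{t:general}}\label{s:general}

The proof has three steps.
\begin{itemize}
\item[1.] We bound sums over a random ideal lattice by an integral whose weight is small on vectors of small product distance.
\item[2.] We turn this bound into a coding theorem.
\item[3.] We map lattice coordinates to channel inputs so that the resulting exponent can be compared with $E_o(\rho)$.
\end{itemize}

\subsection{Random ideal lattices}

Let $\F$ be $\R$ or $\C$. For a vector $v$ over $\F$, let $\Nm(v)=\prod_i|v_i|$ in the real case and $\Nm(v)=\prod_i|v_i|^2$ in the complex case. A totally real field $K$ of degree $n$, or a totally complex field of degree $2n$, embeds in $\F^n$. Its ring of integers becomes a lattice of covolume $V=|\Delta|^{1/2}$ or $V=2^{-n}|\Delta|^{1/2}$, respectively, where $\Delta$ is the discriminant. Let $\zeta_K$ be the Dedekind zeta function and $\kappa_K$ its residue at $1$.

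\begin{lemma}\label{l:tower}
Put $\delta_\R=3.483$ and $\delta_\C=3.833$. For each $\F$ there is a sequence of such fields, with $n\to\infty$, for which $V\le e^{\delta_\F n}$ and, for every fixed $s>0$,
$$
\zeta_K(1+s)/\kappa_K\le e^{o(n)} .
$$
\end{lemma}
{\bf Proof:} Martinet \cite{mar} showed that the abelian fields
$$
\mathbb Q(\sqrt2,\sqrt{70035})\quad\text{and}\quad\mathbb Q(\cos\tfrac{2\pi}{11},\sqrt{-46})
$$
have infinite $2$-class field towers. The towers are totally real and totally complex, respectively. Along them the root discriminant $|\Delta|^{1/[K:\mathbb Q]}$ is constant, and is less than $1058.6$ and $92.37$. This gives the bound on $V$. We refine each tower into quadratic steps.

We next use the unconditional generalized Brauer--Siegel theorem of Tsfasman and Vl\u{a}du\c{t} \cite{tv}. It applies to an infinite tower of bounded root discriminant in which each field is reached from $\mathbb Q$ by a chain of normal extensions. Let $g=\frac12\ln|\Delta|$, and let $N_q$ count the prime ideals of norm $q$. The limits $\phi_q=\lim N_q/g$ exist, and the theorem, written in terms of the residue, states that
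$$
\lim\frac{\ln\kappa_K}{g}=-\sum_q\phi_q\ln(1-q^{-1}).
$$
Since $N_q\le[K:\mathbb Q]=O(g)$, dominated convergence in the Euler product gives
$$
\lim\frac{\ln\zeta_K(1+s)}{g}=-\sum_q\phi_q\ln(1-q^{-1-s}).
$$
The second limit is at most the first, and $g$ is proportional to $n$. \done

\begin{lemma}\label{l:mean}
For each such $K$ and each $\tau>0$, there is a random lattice $\Lambda\subset\F^n$ with covolume in $[\tau,e\tau)$ such that, for all $s>0$ and measurable $\psi\ge0$,
$$
\E\sum_{\lambda\in\Lambda\setminus\{0\}}\psi(\lambda)\le
\frac{\zeta_K(1+s)}{\kappa_K}\,\frac{V^s}{\tau^{1+s}}\int\psi(v)\,\Nm(v)^s\,dv .
$$
\end{lemma}
{\bf Proof:} The set $\{\Nm\ne0\}$ is a group under coordinatewise multiplication, with Haar measure $dv/\Nm(v)$. Let $\mathcal C$ be the standard fundamental cone for the action of the units of $K$. The volume of $\mathcal C\cap\{\Nm\le t\}$ equals $v_Kt$ for a constant $v_K$, and the class number formula reads $\kappa_K=h_Kv_K/V$, where $h_K$ is the class number \cite[Chapters VI and VIII]{lang}. Hence $\mathcal C\cap\{t\le\Nm<et\}$ has Haar measure $v_K$ for every $t>0$.

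Choose $\mathfrak a$ uniformly from a set of representatives of the ideal classes. Then choose $a$ by normalized Haar measure from the part of $\mathcal C$ where $\tau\le\Nm(a)\Nm(\mathfrak a)V<e\tau$; here $\Nm(\mathfrak a)$ is the ideal norm. The lattice $\Lambda=a\mathfrak a$ has the stated covolume.

In the sum of $\psi(a\alpha)$ over $0\ne\alpha\in\mathfrak a$, summing over the unit multiples of $\alpha$ unfolds $\mathcal C$ to the whole group. The pairs ($\mathfrak a$, $\alpha$ modulo units) correspond bijectively to the nonzero integral ideals $\mathfrak b=\alpha\mathfrak a^{-1}$. Substituting $v=a\alpha$, we find that the expectation equals
$$
\frac1{\kappa_KV}\int\psi(v)\,\#\Big\{\mathfrak b:\tau\le\frac{V\Nm(v)}{\Nm(\mathfrak b)}<e\tau\Big\}\frac{dv}{\Nm(v)} .
$$
There are at most $\zeta_K(1+s)t^{1+s}$ ideals of norm at most $t$. Take $t=V\Nm(v)/\tau$. \done

\subsection{A coding theorem}

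\begin{proposition}\label{p:code}
Let $Q,\nu$ be laws of a pair $(U,X)\in\F^k\times\C^D$ with $\E_Q\|X\|^2\le DS$ and $\KL(Q\|\nu)<\infty$. Suppose that under $Q$ the variable $U$ has a density with finite differential entropy $h(U)$. For $s>0$, put
$$
J=\E_{\nu\times\nu}\big[Z(X,X')\,\Nm(U-U')^s\big].
$$
Then
$$
E(R)\ge-\ln J-2\KL(Q\|\nu)+s\big(h(U)-k\delta_\F\big)-(1+s)R .
$$
\end{proposition}
{\bf Proof:} Take a field from Lemma~\ref{l:tower} and let $N=\lfloor n/k\rfloor$. Let $Q_N,\nu_N$ be the $N$-fold product laws of $(u,x)$. Under both laws, extend $u$ to $\F^n$ by $n-kN$ further coordinates, independent and uniform on a unit cube. They multiply $\Nm(u-u')$ by at most $2^k$. Let $p_N$ be the density of $u$ under $Q_N$.

Fix $\epsilon>0$ and put $\mu=e^{-N(h(U)-\epsilon)}$. Let $\mathcal T$ be the set of $(u,x)$ on which
$$
\|x\|^2\le(1+\epsilon)NDS,\qquad p_N(u)\le\mu,\qquad
\frac{dQ_N}{d\nu_N}\le e^{N(\KL(Q\|\nu)+\epsilon)} .
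$$
By the law of large numbers, $Q_N(\mathcal T)\ge\frac12$ for large $N$. Put
$$
N'=\lceil(1+\epsilon)N\rceil,\qquad M=4e^{1+N'R},\qquad \tau=\frac1{\mu M}.
$$

Draw $\Lambda$ from Lemma~\ref{l:mean} and translate it by a uniform point of $\F^n/\Lambda$. Independently for each point $u$ of the translate, draw $x$ from $Q_N(\cdot\,|u)$ and keep it as a codeword with probability $1_{\mathcal T}(u,x)p_N(u)/\mu$. The expected number of codewords is finite and is at least
$$
\frac{Q_N(\mathcal T)}{\mu e\tau}\ge\frac M{2e}.
$$

Two distinct points $u,u'$ contribute on average
$$
\varphi(u,u')=\mu^{-2}p_N(u)p_N(u')\,\E\big[1_{\mathcal T}(u,x)1_{\mathcal T}(u',x')Z(x,x')\,\big|\,u,u'\big]
$$
to the sum of $Z$ over ordered pairs of codewords. Given $\Lambda$, the mean of this sum is at most $\tau^{-1}\sum_{\lambda\ne0}\int\varphi(u,u+\lambda)\,du$. Apply Lemma~\ref{l:mean}, and then change the measure from $Q_N$ to $\nu_N$ on $\mathcal T$. The overall mean is at most $M\eta$, where
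$$
\eta=\frac{\zeta_K(1+s)}{\kappa_K}\,M\,(2^kV\mu M)^s\,e^{2N(\KL(Q\|\nu)+\epsilon)}J^N .
$$

Delete each codeword whose sum of $Z$ with the other codewords exceeds $4e\eta$. On average at most $M/(4e)$ are deleted, so some realization retains at least $M/(4e)=e^{N'R}$. By the union and Bhattacharyya bounds, its error probability is at most $4e\eta$. After padding with zeros to length $N'$, it meets the power constraint. Let $n\to\infty$, using Lemma~\ref{l:tower}, and then let $\epsilon\to0$. \done

{\bf Remarks:} The proof uses a subsequence of codeword lengths. For an arbitrary large $N$, one can instead choose $kN\le n<2kN$ and use up to $kN$ extra coordinates. The bound then holds for the lower limit in the definition of $E(R)$, with $2\delta_\F+\ln2$ in place of $\delta_\F$.

\subsection{Comparison with $E_o(\rho)$}

Let $Q,\nu$ be as in Definition~\ref{d:exp}, with $\KL(Q\|\nu)<\infty$. Averaging both over the unitary group preserves the power and, by convexity, increases neither $G_\rho(\nu)$ nor $\KL(Q\|\nu)$. We may therefore assume that both are spherically symmetric.

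Let $\omega$ be the area of the unit sphere in $\C^D$. Let $\beta(x,x')$ be the larger of the $\nu$-measures of the two closed balls of radius $\|x-x'\|$ centered at $x$ and at $x'$.

\begin{lemma}\label{l:map}
The laws $Q,\nu$ extend to laws of $(U,X)\in\R^{2D}\times\C^D$ with the same relative entropy, such that $h(U)$ is finite and
$$
h(U)\ge\ln\omega-D\ln4-\KL(Q\|\nu),\qquad \Nm(U-U')\le\omega\,\beta(X,X').
$$
\end{lemma}
{\bf Proof:} Put $d=2D-1$. Under $\nu$, write $X=r(U_0)\Theta$. Here $r$ is the quantile function of $\|X\|$, $U_0$ is uniform on $(0,1)$, and $\Theta=(\Theta_0,\Theta_\perp)\in\R\times\R^d$ is independent of $U_0$ and uniform on the sphere. Define
$$
U=(U_0,\sigma(\Theta)),\qquad\sigma(\Theta)=\frac{\Theta_\perp}{1+|\Theta_0|}.
$$
Extend $Q$ by keeping the density $dQ/d\nu$, which is a function of $r(U_0)$. Under $Q$, the two parts of $U$ remain independent and $h(U_0)=-\KL(Q\|\nu)$.

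The map $\sigma$ folds the sphere onto a hemisphere and projects it stereographically. It is $1$-Lipschitz, and $\sigma(\Theta)$ has density $\frac2\omega\big(\frac2{1+\|u\|^2}\big)^d\le4^D/\omega$ on the unit ball. This proves the entropy bound.

For two samples, assume $U_0\le U_0'$ and let $\alpha=\|\Theta-\Theta'\|$. The inequality of arithmetic and geometric means gives
$$
\Nm(U-U')\le(U_0'-U_0)(\alpha/\sqrt d)^d .
$$
The orthogonal projection of the cap $\{\|\Theta''-\Theta\|\le\alpha\}$ onto the tangent space at $\Theta$ covers a ball of radius $\alpha/2$, and hence a cube of side $\alpha/\sqrt d$. So the right side is at most $\omega$ times the $\nu$-probability that a third sample satisfies $U_0\le U_0''\le U_0'$ and $\|\Theta''-\Theta\|\le\alpha$. On this event the radii satisfy $r\le r''\le r'$, and
$$
\|X''-X\|^2=(r''-r)^2+rr''\|\Theta''-\Theta\|^2\le(r'-r)^2+rr'\alpha^2=\|X'-X\|^2 .
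$$
The probability is therefore at most $\beta(X,X')$. \done

\begin{lemma}\label{l:ball}
For $s>0$, we have $\iint Z\beta^s\,d\nu\,d\nu\le10^{Ds}\,G_{1+s}(\nu)$.
\end{lemma}
{\bf Proof:} Fix $H$, put $p=2+s$, and let $g_t(y)=\int e^{-\|y-Hx\|^2/t}\nu(dx)$. Write $a=\|y-Hx\|$ and $a'=\|y-Hx'\|$. Every $x''$ in either ball defining $\beta(x,x')$ satisfies
$$
\|y-Hx''\|^2\le\max\{2a+a',\,a+2a'\}^2\le5(a^2+a'^2).
$$
Thus $\beta(x,x')\le e^{(a^2+a'^2)/(2p)}g_{10p}(y)$. Since $\frac12-\frac s{2p}=\frac1p$,
$$
\iint\sqrt{f(y-Hx)f(y-Hx')}\,\beta^s\,d\nu\,d\nu\le\pi^{-D}g_{10p}(y)^s\,g_p(y)^2 .
$$
The function $g_{10p}$ is $10^D$ times the convolution of $g_p$ with a Gaussian probability density, so $\|g_{10p}\|_p\le10^D\|g_p\|_p$. By H\"older's inequality, the integral over $y$ is at most $10^{Ds}\pi^{-D}\|g_p\|_p^p$. The mean of $\pi^{-D}\|g_p\|_p^p$ over $H$ is $G_{1+s}(\nu)$. \done

Now apply Proposition~\ref{p:code} with $\F=\R$, $k=2D$ and $s=\rho-1$. By Lemmas~\ref{l:map} and~\ref{l:ball}, the terms in $\omega$ cancel and
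$$
E(R)\ge-\ln G_\rho(\nu)-(1+\rho)\KL(Q\|\nu)-\rho R-sD(\ln40+2\delta_\R).
$$
Since $\ln40+2\delta_\R<11$, this proves (\ref{main}).

If $R+c<R_{crit}$, then $E_{sp}(R+c)>E_r(R+c)$, so the supremum defining $E_{sp}(R+c)$ may be restricted to $\rho>1$. Hence (\ref{main}) gives $E(R)\ge E_{sp}(R+c)+c$. Together with $E_r(R+c)+c\ge E_r(R)$, this proves (\ref{shift}).

\section{Proof of Theorem~\ref{t:ray} and Theorem~\ref{t:strict}}\label{s:ray}

We first collect three lemmas, which are proved in the appendices. We then bound $E$ from below and the classical exponents from above, and finally compare the bounds. Throughout, $D=1$ and $L\ge14$. The variable $\xi$ is exponential with mean one, $\gamma$ is Euler's constant, and $b=\ln2+\gamma<1.271$.

\begin{lemma}\label{l:upper}
For any fading law, any $m\ge1$ and any $\rho\ge0$,
$$
E_o^{(m)}(\rho)\le\ln\frac e2-\ln\E\,(1+|H|^2S/2)^{-\rho}.
$$
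\end{lemma}
{\bf Proof:} See Appendix~\ref{a:upper}. \done

\begin{lemma}\label{l:int}
We have
\begin{align}
\E(1+S\xi)^{s-1}&\le S^{s-1}A(s)\,e^{1/L},&&0\le s\le1,\label{i1}\\
\E(1+S\xi/2)^{s-1}&\ge2S^{s-1}A(s)\,e^{-bs-3/L},&&0\le s\le1,\label{i2}\\
\E(1+S\xi/2)^{-s-1}&\ge2S^{-1}A(s)\,e^{-3/L},&&s\ge0.\label{i3}
\end{align}
\end{lemma}
{\bf Proof:} See Appendix~\ref{a:int}. \done

\begin{lemma}\label{l:phi}
The function $\Phi$ is nondecreasing, and is constant for $t\ge L/2$. The minimum defining $\Phi(t)$ is attained at $s=\Phi'(t)$, and
$$
\frac1t-\frac2L\le\Phi'(t)\le\frac1t,\qquad \ln(4t)-\frac tL\le\Phi(t)\le\ln(4t).
$$
\end{lemma}
{\bf Proof:} See Appendix~\ref{a:phi}. \done

\subsection{The lower bound on $E(R)$}

Use Proposition~\ref{p:code} with $\F=\C$, $k=1$, $U=X$, $Q=\mathcal{CN}(0,S)$ and $\nu=\mathcal{CN}(0,2S)$. Then $h(U)=\ln(\pi eS)$ and $2\KL(Q\|\nu)=\ln(4/e)$. For Rayleigh fading, $Z(x,x')=(1+|x-x'|^2/4)^{-1}$, and under $\nu\times\nu$ the variable $|X-X'|^2$ is distributed as $4S\xi$. Since $\ln4+\delta_\C-\ln(\pi e)<3.075$, we obtain
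\begin{equation}\label{gauss}
E(R)\ge-\ln\E\frac{(S\xi)^s}{1+S\xi}-\ln\frac4e+sL-R-s(R+3.075).
\end{equation}
By (\ref{i1}), for $0<s\le1$,
$$
E(R)\ge L-R-\ln\frac4e-\ln A(s)-s(R+3.1)-\frac1L .
$$
This extends to $s=0$ by continuity. By Lemma~\ref{l:phi}, the minimizer for $\Phi(R+3.1)$ lies in $[0,1]$. This proves (\ref{r2}).

\subsection{Upper bounds on the classical exponents}

Combine Lemma~\ref{l:upper} with (\ref{i3}) for $\rho=1+s$, and with (\ref{i2}) for $\rho=1-s$. For $0<R<L-b$, this gives
\begin{align}
\sup_{\rho\ge1}\,[E_o(\rho)-\rho R]&\le L-R-\Phi(R)+3/L,\label{u1}\\
E_r^{(m)}(R)&\le L-R-\Phi(L-R-b)+3/L.\label{u2}
\end{align}
If $R\le L/2-2$, then $L-R-b\ge L/2$, so $\Phi(L-R-b)$ is the maximum of $\Phi$. This proves (\ref{r1}) and the random-coding part of (\ref{r3}).

For the expurgated part, fix $m$ and $\rho\ge1$, and put $s=1-1/\rho$. Let $\chi$ be a gamma variable of shape $1-s$ and scale one, independent of $\xi$. Then
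$$
Z(x,x')^{1/\rho}=\E\,e^{-\chi|x-x'|^2/4}.
$$
Hence $E_x^{(m)}(\rho)/\rho$ equals $E_o^{(m)}(1)$ for the channel with $|H|^2=\chi$. Moreover,
$$
\E(1+\chi S/2)^{-1}=\E\,e^{-\chi\xi S/2}=\E(1+S\xi/2)^{s-1}.
$$
Define $F$ by $E_x^{(m)}(\rho)-\rho R=L-R-F$. Lemma~\ref{l:upper} and (\ref{i2}) give
\begin{equation}\label{F0}
(1-s)F\ge\ln\frac4e+\ln A(s)+s(R-b)-\frac3L .
\end{equation}

We rearrange (\ref{F0}) in two ways. First,
$$
(1-s)(F-b)\ge\Phi(R)-b-3/L\ge\ln R-1>0,
$$
where we used Lemma~\ref{l:phi}, $b<\ln4$ and $R+3<L$. Since $0<1-s\le1$,
\begin{equation}\label{F1}
F-b\ge\Phi(R)-b-3/L\ge\ln R-1 .
\end{equation}
Second, moving $sF$ to the right side of (\ref{F0}) gives
\begin{equation}\label{F2}
F\ge\Phi(R+F-b)-3/L .
\end{equation}
These two inequalities complete the proof of (\ref{r3}), and so of Theorem~\ref{t:ray}.

\subsection{Comparison of the exponents}

For Part 1 of Theorem~\ref{t:strict}, take $L\ge2/\epsilon$, so that Theorem~\ref{t:ray} applies, and note that $2/L\le(1-2\epsilon)/R$. By (\ref{r2}), (\ref{r3}) and Lemma~\ref{l:phi}, there is a constant $R_\epsilon$ such that, for $R\ge R_\epsilon$,
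$$
E(R)-E_{cl}(R)\ge(\ln R-4.1)\Big(\frac1{R+\ln R}-\frac{1-2\epsilon}R\Big)-\frac2R\ge\epsilon\,\frac{\ln R}R .
$$

It remains to treat $10\le R\le R_\epsilon$. Here $o(1)$ refers to $L\to\infty$, uniformly in $R$, $m$ and $\rho$. By (\ref{F1}) and Lemma~\ref{l:phi}, $F\ge\ln40-o(1)$, so $F-b\ge2.4$ for large $L$. Then (\ref{F2}) gives $F\ge\ln49.6-o(1)$, so $F-b\ge2.62$. One more use of (\ref{F2}), together with (\ref{u2}), yields
$$
E_{cl}(R)\le L-R-\ln\big(4(R+2.62)\big)+o(1).
$$
On the other hand, the expectation in (\ref{gauss}) is at most $S^{s-1}\Gamma(s)$. The second derivative of $\ln\Gamma(1+s)$ is at most $\pi^2/6$ for $s\ge0$, so
$$
\ln\Gamma(s)\le-\ln s-\gamma s+0.83s^2 .
$$
Take $s=1/(R+2.5)\le0.08$. Since $3.075-\gamma<2.5$,
$$
E(R)\ge L-R-\ln\big(4(R+2.5)\big)-0.83s^2 .
$$
Therefore
$$
E(R)-E_{cl}(R)\ge\ln(1+0.12s)-0.83s^2-o(1)\ge0.05s-o(1),
$$
which proves Part 1.

Part 2 follows from (\ref{r1}), (\ref{r2}) and Lemma~\ref{l:phi}, which bound the difference by $3.1/R+4/L\le6/R$.

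For Part 3, Part 1 already gives $R_{crit}\ge(\frac12-\epsilon)L$ for large $S$. In the other direction, take $Q=\mathcal{CN}(0,S)$ and $\nu=\mathcal{CN}(0,(1+\rho)S)$ in Definition~\ref{d:exp}. A Gaussian integration gives
$$
E_o(\rho)\ge-\ln\E(1+S\xi)^{-\rho}+\rho-(1+\rho)\ln(1+\rho).
$$
For $\rho\le1$, the last two terms sum to at least $-\ln(4/e)$. By (\ref{i1}),
$$
E_r(R)\ge L-R-\Phi(L-R)-1/L,\qquad R\le L-1 .
$$
At $R=(\frac12+\epsilon)L$, Lemma~\ref{l:phi} gives $\Phi(R)-\Phi(L-R)\ge-\ln(1-2\epsilon)-2\epsilon>0$. For large $L$, it follows that $E_r(R)$ exceeds the right side of (\ref{u1}). Thus $E_r(R)=E_{sp}(R)$ and $R_{crit}\le(\frac12+\epsilon)L$.

\section{Conclusions}\label{s:end}

Random coding and expurgation do not give the reliability function of the fast Rayleigh-fading channel. At high SNR, codes from ideal lattices do strictly better at almost all rates below the critical rate, and at large rates they close almost all of the gap to the sphere-packing exponent. For general coherent fading, they achieve the sphere-packing curve up to a fixed translation.

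The exact value of $E(R)$ below the critical rate remains open, as does the smallest SNR at which the classical bounds fail. Our gain depends on deep fades, and we obtain no improvement for the AWGN channel.

\appendix

\section{The reliability function}\label{a:rel}

In Definition~\ref{d:exp}, take $\nu(dx)\propto e^{\lambda\|x\|^2}Q(dx)$ with $\E_Q\|X\|^2=DS$. Then $\KL(Q\|\nu)=\ln\E_Qe^{\lambda(\|X\|^2-DS)}$, and we recover Gallager's power-constrained functions \cite{gal}. Our upper bounds on $E_{cl}$ therefore apply to them.

The sphere-packing bound for memoryless channels with arbitrary alphabets and an additive cost constraint is proved by Nakibo\u{g}lu \cite{nak}. In our setting it reads
$$
E(R)\le\sup_{\rho>0}\,\sup_Q\,\rho\,[I_{1/(1+\rho)}(Q)-R],
$$
where $Q$ ranges over finitely supported inputs that meet the power constraint and $I_\alpha$ is the Augustin information. Poltyrev's identity \cite{pol} states that
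$$
\rho\,I_{1/(1+\rho)}(Q)=\max_\nu\,[-\ln G_\rho(\nu)-(1+\rho)\KL(Q\|\nu)].
$$
We need only that some $\nu$ attains the left side. Let $W$ be the transition density, $\alpha=1/(1+\rho)$, $q$ the Augustin mean, and $t(x)=\int W(\cdot|x)^\alpha q^{1-\alpha}$. The fixed-point equation for $q$ \cite{nak} is $q^\alpha=\sum_xQ(x)W(\cdot|x)^\alpha/t(x)$. With $\nu\propto Q/t$, the bracket therefore equals $-(1+\rho)\E_Q\ln t(X)=\rho I_\alpha(Q)$. Hence $E(R)\le E_{sp}(R)$.

\section{Proof of Lemma~\ref{l:upper}}\label{a:upper}

The case $\rho=0$ is trivial, so let $\rho>0$. Let $\Pi$ be the law of $H$, and define the probability measure $\widetilde\Pi$ by
$$
d\widetilde\Pi/d\Pi\propto(1+|H|^2S/2)^{-\rho}.
$$
Let $W$ be the transition density of $m$ channel uses, with the gains included in the output $Y$. Let $\widetilde W$ be the corresponding density for fading law $\widetilde\Pi$ and noise variance $2$. Under input $Q$ and channel $\widetilde W$, let $q$ be the output density, $I$ the mutual information and $\widetilde\E$ the expectation.

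Apply Jensen's inequality, first to $q$ and then to the conditional law of $X$ given $Y$:
\begin{align*}
\ln G_\rho(\nu)&\ge(1+\rho)\,\widetilde\E\ln\int\Big(\frac{W(Y|x)}{q(Y)}\Big)^{\frac1{1+\rho}}\nu(dx)\\
&\ge\widetilde\E\ln\frac{W(Y|X)}{q(Y)}-(1+\rho)\big(I+\KL(Q\|\nu)\big).
\end{align*}
Equivalently,
$$
-\ln G_\rho(\nu)-(1+\rho)\KL(Q\|\nu)\le\widetilde\E\ln(\widetilde W/W)+\rho I .
$$
The first term on the right equals $m[\KL(\widetilde\Pi\|\Pi)+1-\ln2]$. By the Gaussian capacity formula and concavity in the power, $I\le m\,\widetilde\E\ln(1+|H|^2S/2)$. Finally, the choice of $\widetilde\Pi$ gives
$$
\KL(\widetilde\Pi\|\Pi)+\rho\,\widetilde\E\ln(1+|H|^2S/2)=-\ln\E(1+|H|^2S/2)^{-\rho}.
$$

\section{Proof of Lemma~\ref{l:int}}\label{a:int}

For $a>0$ and real $s$, integration by parts gives
\begin{equation}\label{parts}
a\,\E(1+a\xi)^{s-1}=\E\int_0^{\ln(1+a\xi)}e^{sv}dv .
\end{equation}

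For $0\le s\le1$, the integral is concave in $\xi$. With $a=S$, its mean is therefore at most $\int_1^{1+S}t^{s-1}dt\le S^s(A(s)+1/S)$. Since $A(s)\ge\frac12$ and $2/S\le1/L$, we get (\ref{i1}).

For $s\ge0$, the integral is convex and increasing in its upper limit. With $a=S/2$, that limit has mean at least $\E\ln(S\xi/2)=L-b$. So the right side of (\ref{parts}) is at least
$$
e^{s(L-b)}\int_0^{L-b}e^{-sv}dv\ge e^{s(L-b)}(1-b/L)A(s).
$$
Since $1-b/L\ge1-2/L\ge e^{-3/L}$, we get (\ref{i2}).

Finally, $\int_0^\ell e^{-sv}dv\ge\min\{1,\ell/L\}A(s)$ for $s,\ell\ge0$, and
$$
\E\min\{L,\ln(1+S\xi/2)\}\ge L-\int_0^2\ln(2/t)\,dt=L-2 .
$$
Using (\ref{parts}) with $-s$ in place of $s$ gives (\ref{i3}).

\section{Proof of Lemma~\ref{l:phi}}\label{a:phi}

The function $\ln A$ is strictly convex, so the minimizer is unique and equals $\Phi'(t)$. The function
$$
-\frac{A'(s)}{A(s)}=\frac1s-\frac L{e^{sL}-1}
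$$
decreases from $L/2$ to $0$. It lies between $1/(s+2/L)$ and $1/s$, because $e^x-1\ge x+x^2/2$ for $x\ge0$. The minimizer is $0$ for $t\ge L/2$, and otherwise is the point where this function equals $t$. This proves the statements about monotonicity and $\Phi'$.

We also have $1/(s+1/L)\le A(s)\le1/s$. The bounds on $\Phi$ follow, since $\min_{u>0}(ut-\ln u)=1+\ln t$.

\end{document}
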